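\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1]{\par\noindent{\bf #1:}\par\nobreak}{\hfill$\Box$\par\medskip}

\newcommand{\Ho}{\mathrm{H}^0}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sk}{\mathfrak{S}_k}
\newcommand{\HC}{\mathit{HC}}

\begin{document}
\title{Connected fibres and sections of tensor powers of a tautological
bundle on the Hilbert scheme of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} {\small We give a short proof of Danila's formula
$\Ho(X^{[n]},(L^{[n]})^{\otimes k})=\Ho(X,L)^{\otimes k}$ for $n\ge k$. It
follows from Zariski's main theorem, because the subschemes of length $n$
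through $k$ given points form a connected set.}

\bigskip

Fix a smooth connected projective surface $X$ over $\mathbb{C}$, a line bundle
$L$ on $X$ and an integer $n\ge1$. Varieties are reduced and irreducible, and
points are closed points. By \cite{Fogarty}, the Hilbert scheme $T=X^{[n]}$ of
subschemes of length $n$ is a projective variety, and the Hilbert--Chow
morphism to the symmetric product,
$$\HC:T\to\Sy^nX=X^n/\mathfrak{S}_n,\qquad
\xi\mapsto\sum_x\mathrm{length}(\cO_{\xi,x})\,x,$$
is birational.

The universal subscheme $Z\subset T\times X$ is finite and flat over $T$.
Pulling $L$ back to $Z$ and pushing it down to $T$ gives the tautological
bundle $L^{[n]}$. For $k\ge0$ let
$$W=Z\times_T\cdots\times_TZ\ \subset\ T\times X^k$$
be the fibre product of $k$ copies of $Z$ (so $W=T$ if $k=0$), with projections
$$T\stackrel{\pi}{\longleftarrow}W\stackrel{p}{\longrightarrow}X^k.$$
Its points are the $(\xi,x_1,\dots,x_k)$ with every $x_i$ in the support of
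$\xi$. The scheme $W$ is projective, and $\pi$ is finite and flat. We have
$\pi_*p^*L^{\boxtimes k}=(L^{[n]})^{\otimes k}$: over an affine open set
$\mathrm{Spec}\,A\subset T$ on which $L^{[n]}$ has module of sections $M$, both
sides are given by $M\otimes_A\cdots\otimes_AM$. With the K\"unneth formula,
this yields the map
\begin{equation}\label{map}
\Ho(X,L)^{\otimes k}=\Ho(X^k,L^{\boxtimes k})
\stackrel{p^*}{\longrightarrow}
\Ho(W,p^*L^{\boxtimes k})=\Ho(T,(L^{[n]})^{\otimes k}),
\end{equation}
which commutes with the permutations of the $k$ factors.

We give a new proof of the following result.

\begin{theorem}[Danila \cite{Danila}]\label{main}
For $n\ge k\ge0$, the map {\rm(\ref{map})} is an isomorphism
$$\Ho(X,L)^{\otimes k}\stackrel{\sim}{\longrightarrow}
\Ho(X^{[n]},(L^{[n]})^{\otimes k})$$
of representations of $\Sk$.
\end{theorem}

\begin{corollary}\label{sym}
For $n\ge k\ge0$, we have $\Ho(X^{[n]},\Sy^kL^{[n]})\simeq\Sy^k\Ho(X,L)$.
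\end{corollary}

\begin{pf}{Proof of Corollary \ref{sym}}
These spaces are the $\Sk$-invariant parts of the two sides in
Theorem~\ref{main}.
\end{pf}

Remark \ref{general} extends the theorem to vector bundles and to any
dimension.

\medskip

The idea is that every fibre of $p$ is non-empty, projective and connected. A
section of $p^*L^{\boxtimes k}$ is therefore constant along the fibres, and
descends to $X^k$. We use two classical forms of Zariski's main theorem. Let
$g:V\to Y$ be a proper morphism of complex varieties, with $Y$ normal.
\begin{itemize}
\item[(a)] If $g$ is projective and birational, its fibres are non-empty and
connected (\cite{Hartshorne}, Cor.~III.11.4).
\item[(b)] If $g$ is bijective, it is an isomorphism. (It is proper with finite
fibres, hence finite. In characteristic zero its degree is the number of points
in a general fibre, so it is birational. A finite birational morphism onto a
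normal variety is an isomorphism.)
\end{itemize}
We first check that a function on an open set of $W$ is determined by its
values.

\begin{lemma}\label{reduced}
The sheaf $\cO_W$ has no non-zero nilpotents.
\end{lemma}

\begin{pf}{Proof}
The reduced subschemes form a dense open set $T_0\subset T$. Over $T_0$ the
scheme $Z$ is \'etale, hence so is $W$, and $\pi^{-1}(T_0)$ is reduced. A
nilpotent local section of $\pi_*\cO_W$ therefore vanishes on $T_0$. It is then
zero, because $\pi_*\cO_W$ is locally free on the variety $T$. Since $\pi$ is
affine, this proves the lemma.
\end{pf}

The theorem reduces to a statement that does not involve $L$.

\begin{proposition}\label{push}
For $n\ge k\ge0$, the natural map $\cO_{X^k}\to p_*\cO_W$ is an isomorphism.
\end{proposition}

Indeed, by the projection formula the natural map
$L^{\boxtimes k}\to p_*p^*L^{\boxtimes k}$ is then an isomorphism. On global
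sections it is the equivariant map (\ref{map}), which gives
Theorem~\ref{main}. The proposition rests on the following observation.

\begin{lemma}\label{fibres}
For $n\ge k\ge0$, every fibre of $p:W\to X^k$ is non-empty and connected.
\end{lemma}

\begin{pf}{Proof}
Let $x=(x_1,\dots,x_k)\in X^k$, and let $y_1,\dots,y_m$ be the distinct points
among the $x_i$, so that $m\le k\le n$. The fibre $p^{-1}(x)$ is the set of
$\xi\in T$ whose support contains $y_1,\dots,y_m$. In other words it is
$\HC^{-1}(C)$, where
$$C=\{\,y_1+\cdots+y_m+z_1+\cdots+z_{n-m}\ |\ z_j\in X\,\}\subset\Sy^nX.$$
Being an image of $X^{n-m}$, the set $C$ is closed, non-empty and connected.
The variety $\Sy^nX$ is normal, as the quotient of a smooth variety by a finite
group. By (a), the closed map $\HC^{-1}(C)\to C$ has non-empty connected
fibres. Thus $\HC^{-1}(C)$ is non-empty. It is connected, since a partition of
it into two non-empty closed sets would map to such a partition of $C$.
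\end{pf}

\begin{pf}{Proof of Proposition \ref{push}}
Let $U\subset X^k$ be a non-empty open set and $f$ a regular function on
$p^{-1}(U)$. For $x\in U$ the fibre $p^{-1}(x)$ is projective, and by
Lemma~\ref{fibres} it is non-empty and connected. So $f$ takes exactly one
value $\varphi(x)$ on it.

The graph $\Gamma$ of $\varphi$ is the image of the morphism
$$(p,f):p^{-1}(U)\to U\times\mathbb{A}^1.$$
Since $p^{-1}(U)$ is proper over $U$, this image is closed and, with its
reduced structure, proper over $U$. The projection $\Gamma\to U$ is a closed
continuous bijection, hence a homeomorphism, so $\Gamma$ is irreducible. As $U$
is smooth, (b) shows that $\Gamma\to U$ is an isomorphism. Thus $\varphi$ is
regular.

The functions $f$ and $p^*\varphi$ have the same values, so they are equal by
Lemma~\ref{reduced}. Since $p$ is surjective, $\varphi$ is the only regular
function on $U$ with $p^*\varphi=f$.
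\end{pf}

\begin{remark}\label{sharp}
{\rm For $n\ge k\ge2$ the scheme $W$ is reducible, and some of its components
lie over diagonals of $X^k$. This is why we need every fibre to be connected,
and not only the general one. The hypothesis $n\ge k$ serves only to make the
fibres non-empty, and it cannot be weakened. If $n<k$, every point of $p(W)$
has two equal coordinates. For linearly independent
$s_1,\dots,s_k\in\Ho(X,L)$, the determinant $\det(s_i(x_j))$ is then a non-zero
element of the kernel of (\ref{map}).}
\end{remark}

\begin{remark}\label{general}
{\rm We have not used the smoothness of $T$. Let $X$ be a smooth complex
projective variety of any positive dimension. Take for $T$ the closure in
$X^{[n]}$ of the set of reduced subschemes, with its reduced structure. This is
a projective variety, and the Hilbert--Chow morphism $T\to\Sy^nX$
(\cite{FGA}, \S7.1) is birational, being bijective over the cycles of $n$
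distinct points. The proof of Proposition~\ref{push} applies unchanged. For
vector bundles $E_1,\dots,E_k$ on $X$ and $n\ge k$, the projection formula for
$E_1\boxtimes\cdots\boxtimes E_k$ then gives
$$\Ho(T,E_1^{[n]}\otimes\cdots\otimes E_k^{[n]})\simeq
\Ho(X,E_1)\otimes\cdots\otimes\Ho(X,E_k).$$
For surfaces this formula is due to Krug (\cite{Krug}, Theorem 6.6 of the arXiv
version), who obtains it through the Bridgeland--King--Reid--Haiman
equivalence. Versions of Danila's theorem in other dimensions are used in the
study of secant varieties (\cite{ENP}, Theorem 3.8; \cite{CLPS}, Theorem 2.8).}
\end{remark}

\noindent{\bf Note:} Theorem \ref{main}, Corollary \ref{sym} and the use of the
scheme $W$ come from Danila's paper \cite{Danila}, which builds on an approach
of Le Potier. That proof stratifies $W$ by the partitions of $\{1,\dots,k\}$,
controls the sections on each stratum by blowing up diagonals in an open subset
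of $X^n$, and links the strata by a descending induction through subschemes
with a double point. Lemma~\ref{fibres} and Proposition~\ref{push} replace all
three steps. Lemma~\ref{reduced} is Lemme 3 of \cite{Danila}, proved there with
the Cohen--Macaulay property; the flatness argument above is the one used by
Haiman (\cite{Haiman}, proof of Proposition 3.7.2). The passage from connected
fibres to $p_*\cO_W=\cO_{X^k}$ is a form of the classical Stein factorization
argument, written out because $W$ is reducible. What I have not found in the
literature is the observation that Lemma~\ref{fibres} suffices to prove the
theorem.

\end{document}
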